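\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathcal P}
\newcommand{\Ext}{\operatorname{Ext}}
\let\epsilon\varepsilon
\let\phi\varphi

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}

\begin{document}

\title[Finite determinacy of valuation rings]{Finite determinacy of the Henselization and completion of a valuation ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $\nu$ be a nontrivial real valued valuation of a field $K$, with valuation ring $V$. The ideals
$$
\PP_\gamma(V)=\{f\in V\mid \nu(f)\ge\gamma\}
$$
define the associated graded ring ${\rm gr}_\nu(V)$, the completion $\hat V$, and the truncations
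$$
V_\gamma=V/\PP_\gamma(V)\qquad(\gamma>0).
$$

Teissier's approach to local uniformization \cite{T} studies a valued ring through its graded ring, and requires passing to the Henselization and the completion (\cite{GAST}, \cite{FT}). Cutkosky \cite{C} showed that for a Noetherian local ring and a valuation of rank 2 this passage can enlarge the graded ring, on every regular model. For the rank 1 ring $V$ itself the graded ring does not change. The difficulty is then the opposite one: it is too coarse to recover $\hat V$. For example, let $k$ be a countable field and $\Gamma=\ZZ+\ZZ\sqrt2$. The monomial valuation of $k(s,t)$ with value group $\Gamma$ has the same graded ring as the generalized power series field $k((\Gamma))$, but only the first of these fields has a countable dense subset. This leads to the following question.

\begin{Question}\label{Q}
Does a single truncation $V_\gamma$ determine the completion of $V$? If $K$ is an algebraic function field, does it determine the Henselization?
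\end{Question}

The answer for completions is known at two extremes. For discrete valuation rings it is given by Cohen's theorem in equal characteristic, and by Krasner's lemma, for large $\gamma$, in mixed characteristic (see \cite{D}, \cite{LL}). For a perfect valuation ring of characteristic $p$, the ring $\hat V$ is the inverse limit of $V_\gamma$ along Frobenius. This is the basis of the tilting of perfectoid fields \cite{S}, and it has a model theoretic counterpart \cite{JK}. The valuations which are difficult for local uniformization are not discrete, and their completions are in general not perfect.

We answer Question \ref{Q} without any restriction on the value group or the defect. In equal characteristic, an arbitrarily thin truncation determines the completion. In mixed characteristic we identify the invariant which measures the loss of precision, and we show that tilting extends beyond perfectoid fields.

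Fix a ring $\Lambda$ which is either a perfect field or $\ZZ_{(p)}$. Unless stated otherwise, valuation rings have rank 1 and dominate $\Lambda$, and homomorphisms are $\Lambda$-linear. Put $\Omega_V=\Omega_{V/\Lambda}$. We say that $V$ has \emph{countable type} if $\Omega_V/\pi\Omega_V$ is countably generated for a nonzero nonunit $\pi$. This holds for valuations of finitely generated fields, for their completions, and for perfectoid fields. It also holds for a valuation birationally dominating any Noetherian local domain with perfect residue field of characteristic $p$ (Section \ref{SecDiff}). Let $T_V$ be the torsion submodule of $\Omega_V$, and set
$$
\delta(V)=\inf\{\nu(a)\mid a\in V,\ aT_V=0\}\in[0,\infty].
$$
If $\Lambda$ is a field then $\delta(V)=0$. For a finite extension of $\QQ_p$, it is the value of the different.

Let $W$ be a second valuation ring, with valuation $\omega$ and quotient field $L$. A \emph{homomorphism of level $\gamma$} is a homomorphism $V_\gamma\to W_\gamma$ which preserves the values of nonzero classes. For isomorphisms, the condition on values only normalizes $\omega$ (Section \ref{SecNot}).

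\begin{Theorem}\label{ThmComp}
Suppose that $V$ has countable type, that $\gamma>2\delta(V)$, and that $V_\gamma$ is not a field. Let $\phi:V_\gamma\to W_\gamma$ be a homomorphism of level $\gamma$ and let $\epsilon>0$. Then there is a value preserving homomorphism $\Psi:\hat V\to\hat W$ which agrees with $\phi$ modulo $\PP_{\gamma-\delta(V)-\epsilon}$. If $\phi$ is an isomorphism, then $\Psi$ can be taken to be an isomorphism.

In particular, two complete equicharacteristic valuation rings of countable type are isomorphic as soon as some truncations of them are isomorphic.
\end{Theorem}

For Noetherian local rings, statements of this kind (\cite{H}, \cite{CS}) assume an isolated singularity and a truncation of high order. They pass from completions to Henselizations by Artin approximation \cite{A}. The next theorem is the corresponding result for valuations. Suppose that $K$ is finitely generated over the quotient field of $\Lambda$. We call $\nu$ \emph{nondegenerate} if every $\Lambda$-derivation of $K$ is continuous. In characteristic $p$ this means that $[\hat K:\hat K^p]=[K:K^p]$.

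\begin{Theorem}\label{ThmHens}
In Theorem \ref{ThmComp}, suppose that $\phi$ is an isomorphism, that $K$ and $L$ are finitely generated of the same transcendence degree over the quotient field of $\Lambda$, and that $\nu$ is nondegenerate. Then $\Psi$ can be chosen so that it maps the Henselization $V^h$ onto $W^h$.
\end{Theorem}

The truncations of a mixed characteristic ring below the value of $p$ have characteristic $p$. They always come from a valuation ring of that characteristic.

\begin{Theorem}\label{ThmTilt}
Suppose that $V$ has mixed characteristic $(0,p)$ and countable type. Then there exist a complete rank 1 valuation ring $V^\flat$ of characteristic $p$ and a nonzero element $t\in V^\flat$ such that
$$
V/pV\cong V^\flat/tV^\flat.
$$
The ring $V^\flat$ is unique up to isomorphism.
\end{Theorem}

For a finite extension of $\QQ_p$ this gives the close local field of Krasner and Deligne \cite{D}, and for a perfectoid field it gives the tilt of \cite{S}. In general the isomorphism in the uniqueness statement is not canonical. The same construction shows that $\delta(V)$ cannot be removed from Theorem \ref{ThmComp}.

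\begin{Theorem}\label{ThmSharp}
Suppose that $V$ has mixed characteristic and countable type, and let $m\ge1$ be an integer with $m\nu(p)<\delta(V)$. For every $r\ge 2m$ there exist a complete valuation ring $W$ and an isomorphism $\phi:V/p^rV\to W/p^rW$ such that no homomorphism $V\to W$ agrees with $\phi$ modulo $p^{r-m+1}$.
\end{Theorem}

Thus isomorphisms of high truncations of $V$ lift with a bounded loss of precision if and only if $\delta(V)<\infty$.

The isomorphisms of Theorem \ref{ThmComp} need not fix a given subfield. They can therefore identify extensions which have very different ramification.

\begin{Theorem}\label{ThmAppl}
Let $k$ be a perfect field, and let $E$ be an extension of $k$ such that $\Omega_{E/k}$ has countable dimension. Let $\nu$ be a rank 1 valuation of an algebraic closure $\overline E$ which is trivial on $k$.
\begin{enumerate}
\item[1)] Let $\alpha\in\overline E$ have minimal polynomial $P\in E[z]$, and extend $\nu$ to $\overline E(z)$ by $\nu(\sum a_i(z-\alpha)^i)=\min\{\nu(a_i)+i\rho\}$, where $\rho$ is real. Suppose there is $\rho_0<\rho$ such that $\nu(\alpha-\beta)\le\rho_0$ for all $\beta$ of degree less than $\deg P$ over $E$. Then $E(z)$ and $E(\alpha)(u)$ have isomorphic completions, where $E(\alpha)(u)$ has the Gauss valuation with $\nu(u)=\nu(P)$.
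\item[2)] Suppose that $E$ is Henselian of characteristic $p$, and that $E(\theta)$ is an Artin--Schreier extension, $\theta^p-\theta\in E$, with $\sup\{\nu(\theta-b)\mid b\in E\}<0$. Then there is a purely inseparable extension of $E$ of degree $p$ whose completion is isomorphic to that of $E(\theta)$.
\end{enumerate}
These isomorphisms are $k$-linear and preserve values.
\end{Theorem}

Part 1) is an analogue, for a key polynomial $P$, of Cohen's isomorphism between the $P$-adic completion of $E[z]$ and $E(\alpha)[[P]]$. The equality of value groups and residue fields which it implies is due to Alexandru, Popescu and Zaharescu \cite{APZ}. Part 2) applies to all dependent defect extensions in the sense of Kuhlmann \cite{K1}, who obtained them by deforming purely inseparable extensions. It says that this deformation does not change the completed field.

\begin{Corollary}\label{CorRat}
Let $K$ be an algebraic function field of dimension $n$ over a perfect field $k$, with a rank 1 valuation $\nu$. Give $K(u)$ the Gauss valuation with $\nu(u)$ sufficiently large. Then the completion of $K(u)$ is the completion of a purely transcendental extension $k(y_0,\ldots,y_n)$. If $\nu$ is nondegenerate, the $y_i$ can be chosen so that $K(u)^h=k(y_0,\ldots,y_n)^h$.
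\end{Corollary}

This is a stable form, in every dimension, of the Henselian rationality studied for curves in \cite{K2} and \cite{DG}.

We do not prove local uniformization. What Theorem \ref{ThmHens} gives in that direction is an invariance statement. Among nondegenerate valuations of function fields over a perfect field, the property that $V^h$ is a directed union of regular algebraic local rings depends only on an arbitrarily thin truncation of $V$.

The proofs rest on the theorems of Gabber and Ramero \cite{GR} on the cotangent complex of a valuation ring. The use of deformation theory to lift truncations comes from \cite{GR} and \cite{S}, where the relevant complexes vanish. Here they do not vanish. Instead we show in Section \ref{SecDiff} that the obstructions to lifting maps have small annihilators, and that the obstructions to lifting rings are zero. Maps are lifted in Section \ref{SecLift}, by an iteration of the kind used by Elkik \cite{E}, and rings are lifted in Section \ref{SecRing}. The theorems are proven in Section \ref{SecProofs}.

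\section{Notation}\label{SecNot}

We abbreviate $\PP_\gamma(W)$ to $\PP_\gamma$ when the ring is clear. Since $\nu$ has rank 1, the Henselization $K^h$ is the separable closure of $K$ in the completion $\hat K$. A $V$-module is \emph{bounded} if it is annihilated by a nonzero element of $V$. Countable sets may be finite.

Let $I\subset V$ and $J\subset W$ be nonzero proper ideals which are not maximal, and let $\phi:V/I\to W/J$ be an isomorphism. Then $\phi$ preserves values after $\omega$ is multiplied by a constant. If the maximal ideal of $V/I$ is principal, then $V$ and $W$ are discrete and this is clear. Otherwise, for nonzero nonunit classes $x$ and $y$, the integer $\lfloor\nu(y)/\nu(x)\rfloor$ is the largest $n$ such that $x^n$ divides $y$, and so is preserved by $\phi$. Letting $\nu(x)$ tend to zero, we see that $\phi$ preserves ratios of values.

We write $\LL_{B/A}$ for the cotangent complex. Besides the transitivity triangle and Tor independent base change, we use two facts from \cite[Chapter III, \S\S1.2, 2.1, 2.2]{I}.

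\begin{enumerate}
\item[(D1)] Square zero extensions of an $A$-algebra $B$ by a $B$-module $N$ are classified by $\Ext^1_B(\LL_{B/A},N)$. If $C'\to C$ is a square zero extension with kernel $N$, the obstruction to lifting an $A$-homomorphism $B\to C$ to $C'$ is the class of the pulled back extension of $B$. It is functorial in $C'\to C$.
\item[(D2)] Let $A'\to A$ be a square zero extension with kernel $J$, let $B$ be an $A$-algebra, let $N$ be a $B$-module, and let $j:J\to N$ be $A$-linear. If $\Ext^2_B(\LL_{B/A},N)=0$, then there is an $A'$-algebra extension of $B$ by $N$ which induces $j$. When such extensions exist, they form a torsor under $\Ext^1_B(\LL_{B/A},N)$, acting by addition of classes.
\end{enumerate}

\section{Differentials of a valuation ring}\label{SecDiff}

We will use the following theorem of Gabber and Ramero.

\begin{Theorem}\label{ThmGR}{\rm(\cite[Theorems 6.5.8 and 6.5.20, Corollary 6.5.21]{GR})}
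Let $V_1\subset V_2$ be the valuation rings of an extension of valued fields $K_1\subset K_2$, where the valuation may be trivial on $K_1$. If $K_1$ is perfect, then $H_i(\LL_{V_2/V_1})=0$ for $i>0$. If $K_1$ is algebraically closed, or if $V_1$ is a perfect field, then $\Omega_{V_2/V_1}$ is torsion free.
\end{Theorem}

In particular $\LL_{V/\Lambda}$ is quasi-isomorphic to $\Omega_V$, and $T_V=0$ when $\Lambda$ is a field. The next lemma follows Fontaine's description \cite{F} of the differentials of $\overline\ZZ_p$. Let $\overline V$ be the valuation ring of an extension of $\nu$ to an algebraic closure of $K$.

\begin{Lemma}\label{LemTors}
Suppose that $\Lambda=\ZZ_{(p)}$.
\begin{enumerate}
\item[1)] Every finitely generated submodule of $T_V$ has the form $V/aV$, and $T_V$ is the union of a countable chain of such submodules.
\item[2)] Suppose that $p=xy$, where $x$ is a nonunit of $V$ which divides $y$. Then the annihilator of $\tau=(y/x)\,dx+dy\in\Omega_V$ is $xV$.
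\end{enumerate}
\end{Lemma}

\begin{proof}
For an extension $V_1\subset V_2$ in characteristic zero, Theorem \ref{ThmGR} shows that $\Omega_{V_1}\otimes V_2\to\Omega_{V_2}$ is injective. Let $O=\overline V\cap\overline\QQ$. Since $\Omega_{\overline V/O}$ is torsion free, the torsion of $\Omega_{\overline V}$ is the directed union of the modules $\Omega_{O\cap F}\otimes\overline V$, where $F$ runs through the number fields in $\overline\QQ$. The module $\Omega_{O\cap F}$ has finite length and is generated by the differential of a uniformizer. Thus every finitely generated torsion submodule of $\Omega_{\overline V}$ is cyclic and finitely presented. The same holds for $\Omega_V$, since $V\to\overline V$ is local and faithfully flat.

It follows that the cyclic submodules of $T_V$ are totally ordered by inclusion. One which is isomorphic to $V/aV$ is determined by the real number $\nu(a)$. So there is a countable cofinal chain, and we have 1).

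For 2), we have $x\tau=d(xy)=0$. Choose an integer $e$, prime to $p$, and $\varpi\in\overline V$ with $\varpi^e=p$ and $\nu(\varpi)\le\nu(x)$. By the injectivity above, applied to $\ZZ_{(p)}[\varpi]\subset\overline V$, the annihilator of $d\varpi$ in $\overline V$ is generated by $\varpi^{e-1}$. Let $i=\lfloor\nu(x)/\nu(\varpi)\rfloor\ge1$, and write $x=\varpi^ix'$ and $y=\varpi^iy'$ in $\overline V$. Then $x'$ divides $\varpi$, and $x'y'=\varpi^{e-2i}$. In $\Omega_{\overline V}$ we compute
$$
\tau=2i\,\frac y\varpi\,d\varpi+\frac{\varpi^i}{x'}\,(y'dx'+x'dy')
=2i\,\frac y\varpi\,d\varpi+\frac{\varpi^i}{x'}\,d(\varpi^{e-2i})
=e\,\frac y\varpi\,d\varpi.
$$
The annihilator of this element is generated by $\varpi^e/y=x$, and $x\overline V\cap V=xV$.
\end{proof}

Every $V$-submodule of $K$ is countably generated, since $\nu$ is real valued. Hence a torsion free $V$-module of countable rank is countably generated.

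We can now justify the examples of countable type given in the introduction. The condition does not depend on $\pi$. It is shared by rings with the same truncation $V/\pi^2V$, because
\begin{equation}\label{eqTrunc}
\Omega_V/\pi\Omega_V\cong\Omega_{(V/\pi^2V)/\Lambda}\otimes V/\pi V.
\end{equation}
In particular it can be checked on a dense subfield. By Lemma \ref{LemTors} it holds if $\Omega_V/T_V$ has countable rank modulo a divisible submodule, and so it holds if $\Omega_{K/\Lambda}$ has countable dimension.

If $\nu$ birationally dominates a Noetherian local domain with perfect residue field $k$ of characteristic $p$, then $\hat K$ has a dense subfield which is finitely generated over $k$ or over the quotient field of the Witt vectors of $k$. The absolute differentials of $k$ are zero and those of the Witt vectors are $p$-divisible, so the criterion applies. Finally, $\Omega_V/p\Omega_V=0$ for a perfectoid field.

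\begin{Proposition}\label{PropExt}
Suppose that $V$ has countable type.
\begin{enumerate}
\item[1)] Suppose that $\delta(V)<\infty$ and $\epsilon>0$. Then there is $c\in V$ with $\nu(c)<\delta(V)+\epsilon$ which annihilates $\Ext^1_V(\Omega_V,N)$ for all bounded $N$. If $V$ is discrete we can take $\nu(c)=\delta(V)$.
\item[2)] If $T_0\subset T_V$ is a cyclic submodule, possibly zero, then $\Ext^2_V(\Omega_V/T_0,N)=0$ for all bounded $N$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $M=\Omega_V/T_V$, which is flat. If $\pi$ is a nonzero nonunit with $\pi N=0$, then
\begin{equation}\label{eqExt}
\Ext^1_V(M,N)=\Ext^1_{V/\pi V}(M/\pi M,N).
\end{equation}
By the exact sequence
$$
\Ext^1_V(M,N)\to\Ext^1_V(\Omega_V,N)\to\Ext^1_V(T_V,N),
$$
it suffices for 1) to annihilate all of the groups (\ref{eqExt}) by an element of arbitrarily small value. If $V$ is discrete, then $M/\pi M$ is flat over an Artinian local ring. So it is free, and (\ref{eqExt}) is zero.

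Suppose that $V$ is not discrete, and let $|a|=\exp(-\nu(a))$. The $\pi$-adic completion $\hat M$ is a torsion free $\hat V$-module which does not depend on $\pi$. The space $\hat M\otimes\hat K$, with the norm
$$
\|m\|=\inf\{|a|\mid m\in a\hat M\},
$$
is a Banach space. It has a dense subspace of countable dimension, since $M/\pi M$ is countably generated. By \cite[Theorem 3.16]{vR}, for every real $0<\lambda<1$ such a space has a Schauder basis $\{e_i\}$ with
$$
\Big\|\sum a_ie_i\Big\|\ge\lambda\max|a_i|\,\|e_i\|.
$$
The value group is dense, so we may rescale to obtain $\lambda\le\|e_i\|<1$. Let $G$ be the set of sums $\sum a_ie_i$ with $a_i\in\hat V$ tending to zero. Then $G\subset\hat M$, and $b\hat M\subset G$ whenever $|b|\le\lambda^2$. Multiplication by such a $b$ on $M/\pi M=\hat M/\pi\hat M$ therefore factors through the free $V/\pi V$-module $G/\pi G$. Thus $b$ annihilates (\ref{eqExt}) for all $\pi$ and $N$. Taking $\lambda$ close to 1 proves 1).

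For 2), we treat $T_V/T_0$ and $M$ separately. By Lemma \ref{LemTors}, $T_V/T_0$ is the union of a countable chain, starting with zero, whose successive quotients have the form $V/bV$. So it has projective dimension at most 1, by Auslander's lemma \cite[Proposition 3]{Au}.

Let $M_0\subset M$ be a submodule of countable rank which maps onto $M/\pi M$ and such that $M/M_0$ is torsion free. Then $\pi$ acts bijectively on $M/M_0$, so $\Ext^i_V(M/M_0,N)=0$ for all $i$. The module $M_0$ is countably generated, so it is the union of a sequence of finitely generated free modules. Hence it has projective dimension at most 1, and $\Ext^2_V(M,N)=0$.
\end{proof}

\section{Lifting homomorphisms of truncations}\label{SecLift}

We allow an arbitrary base ring in this section, since a polynomial ring will be needed for Theorem \ref{ThmHens}.

\begin{Proposition}\label{PropLift}
Suppose that $V$ and $W$ are algebras over a ring $A$, and that a nonzero element $c\in V$ annihilates $\Ext^1_V(\LL_{V/A},N)$ for all bounded $N$. Let $\kappa=\nu(c)$ and $\gamma>2\kappa$, and suppose that there is $x\in V$ with $0<\nu(x)<\gamma-\kappa$.

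Then every $A$-linear homomorphism $\phi:V_\gamma\to W_\gamma$ of level $\gamma$ agrees modulo $\PP_{\gamma-\kappa}$ with a value preserving $A$-linear homomorphism $\Psi:\hat V\to\hat W$. If $\phi$ is an isomorphism, then so is $\Psi$.
\end{Proposition}

\begin{proof}
Define $\gamma_0=\gamma$ and $\gamma_{n+1}=2(\gamma_n-\kappa)$. Then $\gamma_n-2\kappa=2^n(\gamma-2\kappa)$, so $\gamma_n$ increases to infinity. Let $\phi_0:V\to W_\gamma$ be induced by $\phi$. We will construct $A$-homomorphisms $\phi_n:V\to W_{\gamma_n}$ such that
\begin{equation}\label{eqCong}
\phi_{n+1}\equiv\phi_n\pmod{\PP_{\gamma_n-\kappa}}.
\end{equation}

Suppose that $\phi_n$ has been constructed, and put $\alpha=\gamma_n$ and $\beta=\alpha-\kappa$. Consider the morphism of square zero extensions
$$
\begin{array}{ccccccccc}
0&\to&N=\PP_\alpha/\PP_{2\alpha}&\to&W_{2\alpha}&\to&W_\alpha&\to&0\\
&&\downarrow\iota&&\downarrow&&\downarrow\\
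0&\to&N'=\PP_\beta/\PP_{2\beta}&\to&W_{2\beta}&\to&W_\beta&\to&0.
\end{array}
$$
We regard $N$ and $N'$ as $V$-modules through $\phi_n$. Since $\phi_n$ agrees with $\phi_0$ modulo $\PP_{\gamma-\kappa}$, the element $\phi_n(x)$ has positive value, so these modules are bounded. Since $\kappa<\gamma-\kappa$, a representative $\tilde c\in W$ of $\phi_n(c)$ has value $\kappa$.

Division by $\tilde c$ maps $\PP_\alpha$ into $\PP_\beta$, and maps $\PP_{2\alpha}$ into $\PP_{2\alpha-\kappa}\subset\PP_{2\beta}$. It thus induces a $V$-linear map $h:N\to N'$, and $\iota=c\,h$.

Let $o\in\Ext^1_V(\LL_{V/A},N)$ be the obstruction to lifting $\phi_n$ to $W_{2\alpha}$. By (D1), the obstruction to lifting the reduction $V\to W_\beta$ of $\phi_n$ to $W_{2\beta}$ is
$$
\iota_*(o)=c\,h_*(o)=0.
$$
We take $\phi_{n+1}$ to be such a lifting.

By (\ref{eqCong}), the $\phi_n$ converge to a homomorphism $\Psi:V\to\hat W$ which agrees with $\phi$ modulo $\PP_{\gamma-\kappa}$. It preserves all values less than $\gamma-\kappa$. Every nonzero element of $V$ is a power of $x$ times an element of value less than $\nu(x)$, so $\Psi$ preserves all values. Hence it extends to $\hat V$, with closed image. If $\phi$ is onto, then
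$$
\hat W=\Psi(V)+\PP_{\gamma-\kappa}(\hat W)\subset\Psi(V)+\Psi(x)\hat W.
$$
Iterating this inclusion shows that $\Psi(V)$ is dense, so $\Psi(\hat V)=\hat W$.
\end{proof}

\section{Construction of valuation rings with a given truncation}\label{SecRing}

Let $t$ be a nonzerodivisor in a ring $A$, and put $A_n=A/t^nA$. We call an $A_n$-algebra $B_n$ \emph{$t$-flat} if multiplication by $t^i$ is a bijection $B_n/tB_n\to t^iB_n/t^{i+1}B_n$ for all $i<n$.

\begin{Lemma}\label{LemDef}
Let $B_r$ be a $t$-flat $A_r$-algebra and put $B_1=B_r/tB_r$. Suppose that $\Ext^2_{B_1}(\LL_{B_1/A_1},B_1)=0$. Then there is a $t$-adically complete $A$-algebra $B$, in which $t$ is a nonzerodivisor, such that $B/t^rB\cong B_r$.
\end{Lemma}

\begin{proof}
Suppose that a $t$-flat lifting $B_n$ of $B_r$ has been found, for some $n\ge r$. When $n>1$, the $A_n$-module $A_1$ has a free resolution whose maps are alternately $t$ and $t^{n-1}$, and $t$-flatness says that it stays exact over $B_n$. So $B_n$ and $A_1$ are Tor independent over $A_n$, and
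$$
\Ext^2_{B_n}(\LL_{B_n/A_n},B_1)=\Ext^2_{B_1}(\LL_{B_1/A_1},B_1)=0.
$$
Apply (D2) to $A_{n+1}\to A_n$ and the map $t^nA_{n+1}\to B_1$ which sends $t^n$ to 1. We obtain an $A_{n+1}$-algebra $B_{n+1}$ with $B_{n+1}/t^nB_{n+1}=B_n$ and $t^nB_{n+1}\cong B_1$. It is again $t$-flat. The inverse limit of the $B_n$ has the required properties.
\end{proof}

Such a deformation of a truncated valuation ring need not be a domain, as the example $B_1[[t]]$ shows. It is enough, however, that $t$ factors.

\begin{Lemma}\label{LemVal}
Let $B$ be a $t$-adically complete ring in which $t$ is a nonzerodivisor. Suppose that $B/tB\cong V/\pi V$ for a nonzero nonunit $\pi\in V$, and that $t=xy$ for nonunits $x,y\in B$. Then $B$ is a complete valuation ring of rank 1.
\end{Lemma}

\begin{proof}
The ring $B$ is local, its nonunits are nilpotent modulo $t$, and its ideals containing $t$ are totally ordered. If $b\notin xB$, then $x\in(b,t)$, say $x=bb_1+xyb_2$. Since $1-yb_2$ is a unit, $b$ divides $x$.

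We have $\bigcap x^nB=0$, so every nonzero element has the form $x^nb$ with $b\notin xB$. Such an element divides $x^{n+1}$, and so it is a nonzerodivisor. If $b,b'\notin xB$, then the ideals $bB$ and $b'B$ contain $t$, so they are comparable. It follows that $B$ is a domain in which any two principal ideals are comparable. Every nonzero element divides a power of $t$, and $t$ divides a power of every nonunit. So $B$ has rank 1, and its valuation topology is the $t$-adic topology.
\end{proof}

\begin{Proposition}\label{PropTilt}
Suppose that $V$ has mixed characteristic and countable type, and that $V/pV$ is not a field. Then there are a complete valuation ring $B$ of characteristic $p$, of countable type over $\FF_p$, and a nonzero $t\in B$ such that $B/tB\cong V/pV$.
\end{Proposition}

\begin{proof}
We can write $p=xy$, where $x$ is a nonunit which divides $y$. This makes $V$ an algebra over
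$$
Q=\ZZ_{(p)}[X,Y]/(XY-p).
$$
The complex $\LL_{Q/\Lambda}\otimes^{\mathbf L}_QV$ is quasi-isomorphic to the module
$$
(V\,dX\oplus V\,dY)/(y\,dX+x\,dY)=V\,dX\oplus(V/xV)\big((y/x)\,dX+dY\big).
$$
By Lemma \ref{LemTors}, the second summand maps isomorphically onto the submodule $V\tau$ of $\Omega_V$. By the transitivity triangle, $\LL_{V/Q}$ is therefore the cone of a map $V\to\Omega_V/V\tau$. For bounded $N$, the exact sequence
$$
\Ext^1_V(V,N)\to\Ext^2_V(\LL_{V/Q},N)\to\Ext^2_V(\Omega_V/V\tau,N)
$$
and Proposition \ref{PropExt} show that $\Ext^2_V(\LL_{V/Q},N)=0$.

Now let $A=\FF_p[X,Y]$ and $t=XY$. Then $A_1=Q/pQ$, so $B_1=V/pV$ is an $A_1$-algebra. Since $p$ is a nonzerodivisor in $Q$ and in $V$, base change gives
$$
\Ext^2_{B_1}(\LL_{B_1/A_1},B_1)=\Ext^2_V(\LL_{V/Q},B_1)=0.
$$
Let $B$ be the $A$-algebra provided by Lemma \ref{LemDef} with $r=1$. The images of $X$ and $Y$ in $B$ are nonunits with product $t$. So $B$ is a complete valuation ring of rank 1, by Lemma \ref{LemVal}. Since $x^2$ divides $p$, the ring $V/x^2V$ is also a truncation of $B$, and $B$ has countable type by (\ref{eqTrunc}).
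\end{proof}

\section{Proofs of the theorems}\label{SecProofs}

\begin{proof}[Proof of Theorem \ref{ThmComp}]
By Theorem \ref{ThmGR} and Proposition \ref{PropExt}, there is $c\in V$ which annihilates $\Ext^1_V(\LL_{V/\Lambda},N)$ for all bounded $N$, and whose value $\kappa$ satisfies $\kappa<\delta(V)+\epsilon$ and $2\kappa<\gamma$. If $V$ is not discrete, the element $x$ of Proposition \ref{PropLift} certainly exists. If $V$ is discrete, let $x$ be a uniformizer. When $\kappa>0$ we have $\nu(x)\le\kappa<\gamma-\kappa$. When $\kappa=0$ we have $\nu(x)<\gamma$, because $V_\gamma$ is not a field. So Proposition \ref{PropLift} applies with $A=\Lambda$.

For the last assertion, $\delta(V)=0$, and an isomorphism of truncations preserves values after normalization by Section \ref{SecNot}. The only remaining case is that the truncations are fields. Then both rings are power series rings in one variable over this field, by Cohen's theorem, and the coefficient fields can be chosen to contain the perfect field $\Lambda$.
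\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmHens}]
Let $\Psi_0:\hat V\to\hat W$ be an isomorphism given by Theorem \ref{ThmComp}. Choose a separating transcendence basis $x_1,\ldots,x_n\in V$ of $K$, with dual derivations $\partial_1,\ldots,\partial_n$. By continuity there is $\pi\ne0$ in $V$ with $\partial_i(\pi V)\subset V$ for all $i$. For $f\in V$ we then have
$$
\pi\,\partial_if=\partial_i(\pi f)-f\,\partial_i\pi\in V.
$$
The element $\pi\,df-\sum(\pi\partial_if)\,dx_i$ of $\Omega_V$ vanishes in $\Omega_{K/\Lambda}$, so it lies in $T_V$.

Let $A=\Lambda[x_1,\ldots,x_n]$. The $dx_i$ are linearly independent in $\Omega_V$, so $\LL_{V/A}$ is quasi-isomorphic to $\Omega_V/\sum V\,dx_i$. Since $\delta(V)<\infty$, we have just shown that this module is annihilated by some $c\ne0$.

Choose $\gamma'>\gamma+2\nu(c)$, and choose $y_1,\ldots,y_n\in W$ with $\omega(y_i-\Psi_0(x_i))\ge\gamma'$. Make $W$ an $A$-algebra by sending $x_i$ to $y_i$. Then $\Psi_0$ induces an $A$-linear isomorphism of level $\gamma'$. Proposition \ref{PropLift} gives an isomorphism $\Psi:\hat V\to\hat W$ which agrees with $\Psi_0$ modulo $\PP_\gamma$ and satisfies $\Psi(x_i)=y_i$.

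The $\partial_i$ extend by continuity to $\hat K$. The maps $\Psi\partial_i\Psi^{-1}$ restrict to derivations $L\to\hat L$ which are dual to the $y_i$. So $dy_1,\ldots,dy_n$ are linearly independent in the $n$-dimensional space $\Omega_{L/\Lambda}$, and the $y_i$ form a separating transcendence basis of $L$. Let $k$ be the quotient field of $\Lambda$. Then $K^h$ is the separable closure of $k(x_1,\ldots,x_n)$ in $\hat K$, and $L^h$ is the separable closure of $k(y_1,\ldots,y_n)$ in $\hat L$. Hence $\Psi(K^h)=L^h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmTilt}]
If $V/pV$ is a field $k$, then $V^\flat=k[[t]]$ is the only possibility, by Cohen's theorem. Otherwise Proposition \ref{PropTilt} gives a ring $V^\flat$ of countable type. Any other ring with the stated property has the same truncation, so it is isomorphic to $V^\flat$ by Theorem \ref{ThmComp} with $\Lambda=\FF_p$.
\end{proof}

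\begin{proof}[Proof of Theorem \ref{ThmSharp}]
We have $p^mT_V\ne0$, so by Lemma \ref{LemTors} there is a submodule $T_0\cong V/p^mV$ of $T_V$. Let $C=V/p^rV$. By Proposition \ref{PropExt}, the restriction map
$$
\Ext^1_V(\Omega_V,C)\to\Ext^1_V(T_0,C)=V/p^mV
$$
is onto. Let $\xi$ be a class which maps to 1.

By (D2), the $p$-flat liftings of $C$ over $\Lambda/p^{2r}\Lambda$ form a torsor under
$$
\Ext^1_C(\LL_{C/(\Lambda/p^r\Lambda)},C)\cong\Ext^1_V(\Omega_V,C),
$$
where the isomorphism is pull back along $V\to C$. The obstruction to lifting $V\to C$ to $V/p^{2r}V$ is zero. So by (D1) there is a $p$-flat lifting $C'$ for which this obstruction is $\xi$. Since $\Ext^2_V(\Omega_V,V/pV)=0$, Lemma \ref{LemDef} gives a $p$-adically complete ring $W$ without $p$-torsion such that $W/p^{2r}W=C'$. It is a valuation ring of rank 1, by Lemma \ref{LemVal} applied to $p^r=p\cdot p^{r-1}$. Let $\phi$ be the identification of $C$ with $W/p^rW$.

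Put $s=r-m+1$, so that $m\le s\le r$. The natural map
$$
p^rW/p^{2r}W\to p^sW/p^{2s}W
$$
is identified with multiplication by $p^{m-1}$ from $V/p^rV$ to $V/p^sV$. The obstruction to lifting $V\to W/p^sW$ to $W/p^{2s}W$ is the image of $\xi$ under this map. Its restriction to $T_0$ is the class of $p^{m-1}$ in $\Ext^1_V(T_0,V/p^sV)=V/p^mV$, which is not zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmAppl}]
We take $\Lambda=k$. Call two subfields of a valued field \emph{$\gamma$-close} if for each nonzero element $f$ of either one there is an element $f'$ of the other with $\nu(f'/f-1)\ge\gamma$. Suppose that $\gamma>0$. Then the two fields have the same value group, and their valuation rings have the same image in the truncation at $\gamma$ of the ambient valuation ring. All of the fields below have countable type. So by Theorem \ref{ThmComp}, or by Cohen's theorem if the common truncation is a field, it suffices to prove closeness.

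For 1), let $\gamma=\rho-\rho_0$. If $g\in E[z]$ is nonzero and $\deg g<\deg P$, then
$$
\frac{g(z)}{g(\alpha)}=\prod_{\beta}\Big(1+\frac{z-\alpha}{\alpha-\beta}\Big),
$$
where $\beta$ runs through the roots of $g$ with multiplicity. Thus $\nu(g(z)/g(\alpha)-1)\ge\gamma$.

Since $P(\alpha)=0$, the initial form of $P$ is a nonconstant polynomial in the initial form of $z-\alpha$. So it is transcendental over the graded ring of $\overline E$, and $\nu$ restricts to the Gauss valuation on $E(\alpha)(P)$. Using expansions in powers of $P$, we have a bijection $E[z]\to E(\alpha)[P]$ defined by
$$
f=\sum g_i(z)P^i\mapsto f'=\sum g_i(\alpha)P^i\qquad(\deg g_i<\deg P).
$$
The preceding estimates give $\nu(f-f')\ge\nu(f')+\gamma$. Passing to quotients, we see that $E(z)$ and $E(\alpha)(P)$ are $\gamma$-close in $\overline E(z)$.

For 2), let $-\eta=\sup\{\nu(\theta-b)\mid b\in E\}$, so that $\eta>0$. We claim that $\nu(\theta-\beta)\le-\eta$ for every $\beta$ of degree less than $p$ over $E$. Suppose not. The conjugates of $\theta$ differ from $\theta$ by elements of $\FF_p$, and $E$ is Henselian. So every conjugate $\beta'$ of $\beta$ satisfies $\nu(\theta-\beta')>-\eta$. The average of these conjugates is an element of $E$ with the same property, which is a contradiction.

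After subtracting an element of $E$ from $\theta$, we may assume that $\nu(\theta)>-p\eta$. Let $a=\theta^p-\theta$ and $\theta'=a^{1/p}=\theta-\theta^{1/p}$. Then
$$
\nu(\theta'-\theta)=\nu(\theta)/p=-\eta+\gamma
$$
for some $\gamma>0$. In particular $\theta'\notin E$. By the claim and the product formula used in 1), we have $\nu(g(\theta')/g(\theta)-1)\ge\gamma$ for every nonzero $g\in E[z]$ of degree less than $p$. So $E(\theta)$ and $E(\theta')$ are $\gamma$-close.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorRat}]
Write $K=k(x_1,\ldots,x_n)(\alpha)$ with $\alpha$ separable, and let $E=k(x_1,\ldots,x_n)^h$, so that $E(\alpha)=K^h$. By Krasner's lemma, the hypothesis of 1) of Theorem \ref{ThmAppl} holds for all large $\rho$. For large $\rho$ we have $\nu(P)=\nu(P'(\alpha))+\rho$, which takes every sufficiently large value. A field of rank 1 is dense in its Henselization, so $K(u)$ and $k(x_1,\ldots,x_n,z)$ have isomorphic completions.

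Suppose that $\nu$ is nondegenerate on $K$, and let $\partial$ be a $k$-derivation of $K$. As in the proof of Theorem \ref{ThmHens}, the values of $\partial(V)$ are bounded below. Fix a nonzero nonunit $\pi\in V$, and write a nonzero $f\in K$ as $\pi^jf_0$ with $0\le\nu(f_0)<\nu(\pi)$. Then
$$
\frac{\partial f}{f}=j\,\frac{\partial\pi}{\pi}+\frac{\partial f_0}{f_0},
$$
so $\nu(\partial f)-\nu(f)$ is bounded below. The same is then true of the coefficientwise extension of $\partial$ to $K(u)$, and it is true of $\partial/\partial u$. Thus the Gauss valuation on $K(u)$ is nondegenerate, and Theorem \ref{ThmHens} gives the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APZ} V. Alexandru, N. Popescu and A. Zaharescu, A theorem of characterization of residual transcendental extensions of a valuation, J. Math. Kyoto Univ. 28 (1988), 579--592.

\bibitem{A} M. Artin, Algebraic approximation of structures over complete local rings, Publ. Math. IH\'ES 36 (1969), 23--58.

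\bibitem{Au} M. Auslander, On the dimension of modules and algebras III, Nagoya Math. J. 9 (1955), 67--77.

\bibitem{C} S.D. Cutkosky, Extensions of valuations to the Henselization and completion, arXiv:1712.08562.

\bibitem{CS} S.D. Cutkosky and H. Srinivasan, An intrinsic criterion for isomorphism of singularities, Amer. J. Math. 115 (1993), 789--821.

\bibitem{D} P. Deligne, Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique 0, in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984, 119--157.

\bibitem{DG} A. Dutta and R. Ghosh, Relative approximation degrees and the henselian rationality problem over perfect fields, arXiv:2609.03451.

\bibitem{E} R. Elkik, Solutions d'\'equations \`a coefficients dans un anneau hens\'elien, Ann. Sci. \'Ecole Norm. Sup. 6 (1973), 553--603.

\bibitem{FT} A.B. de Felipe and B. Teissier, Valuations and henselization, arXiv:1903.10793.

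\bibitem{F} J.-M. Fontaine, Formes diff\'erentielles et modules de Tate des vari\'et\'es ab\'eliennes sur les corps locaux, Invent. Math. 65 (1982), 379--409.

\bibitem{GR} O. Gabber and L. Ramero, Almost ring theory, Lecture Notes in Math. 1800, Springer, 2003.

\bibitem{GAST} F.J. Herrera Govantes, M.A. Olalla Acosta, M. Spivakovsky and B. Teissier, Extending a valuation centered in a local domain to the formal completion, Proc. London Math. Soc. 105 (2012), 571--621.

\bibitem{H} H. Hironaka, On the equivalence of singularities I, in Arithmetical algebraic geometry, Harper and Row, 1965, 153--200.

\bibitem{I} L. Illusie, Complexe cotangent et d\'eformations I, Lecture Notes in Math. 239, Springer, 1971.

\bibitem{JK} F. Jahnke and K. Kartas, Beyond the Fontaine--Wintenberger theorem, J. Amer. Math. Soc. 38 (2025).

\bibitem{K1} F.-V. Kuhlmann, A classification of Artin--Schreier defect extensions and characterizations of defectless fields, Illinois J. Math. 54 (2010), 397--448.

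\bibitem{K2} F.-V. Kuhlmann, Elimination of ramification II: Henselian rationality, Israel J. Math. 234 (2019), 927--958.

\bibitem{LL} J. Lee and W. Lee, On the structure of certain valued fields, Ann. Pure Appl. Logic 172 (2021).

\bibitem{vR} A.C.M. van Rooij, Non-Archimedean functional analysis, Marcel Dekker, 1978.

\bibitem{S} P. Scholze, Perfectoid spaces, Publ. Math. IH\'ES 116 (2012), 245--313.

\bibitem{T} B. Teissier, Valuations, deformations and toric geometry, in Valuation theory and its applications II, Fields Institute Communications 33, Amer. Math. Soc., 2003, 361--459.

\end{thebibliography}
\end{document}
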